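\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathcal P}
\newcommand{\CP}{\mathcal C_{\mathcal P}}
\newcommand{\Sg}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\title[Attracting chimeras of positive measure]{Attracting chimera states of positive Lebesgue measure for globally coupled map lattices}
\author{Claude}
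\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine for which couplings $\eps>0$ a globally coupled lattice of $L$-Lipschitz maps can have an attracting chimera that fills a set of positive Lebesgue measure in its cluster space. This is impossible if $\eps\ge 1-1/L$. For every smaller coupling, every lattice size and every pattern of partial synchronization, we construct such chimeras. They carry an absolutely continuous invariant measure, persist under smooth perturbations, and occur for a set of polynomial local maps that is dense among the $L$-Lipschitz maps. This answers a question of Caby and Guiraud and replaces their strong coupling condition by the optimal one.
\end{abstract}

\maketitle

\section{Introduction}

A network of identical units is in a chimera state when some of the units move in unison and the others do not \cite{AS}. For globally coupled map lattices (CML), the formation of synchronized blocks has been studied numerically since the work of Kaneko \cite{kaneko}, and attracting chimeras are reported in \cite{cosenza}. Rigorous constructions are available for other models. Bick and Ashwin \cite{BA} obtain chaotic chimeras in coupled populations of phase oscillators, and S\'elley and Tanzi \cite{ST} obtain chimeras for coupled circle maps in the limit of infinitely many sites.

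The work closest to ours is that of Caby and Guiraud \cite{CG}, who consider $N$ sites with local map $f$ and coupling $\eps$. They compute the transverse Lyapunov exponent (TLE) of a block of $k$ synchronized sites. They also prove that the non-wandering set of the corresponding cluster space is Lebesgue null in that space when
\begin{equation}\label{old}
\sup|f'|<(1-\eps)^{-\frac{N-k}{N-k+1}}.
\end{equation}
All the attracting chimeras in their simulations are cycles or fractal sets. They ask whether an attracting chimera can occupy a set of positive measure in its cluster space, and consider this implausible. We know of no earlier answer.

The goal of this paper is to show that such chimeras exist, and to find exactly the couplings for which they can. We start by presenting the system and the notion of attractor that we use. We then exclude these attractors for all $L$-Lipschitz maps when $\eps\ge1-1/L$ (Theorem \ref{none}). The rest of the paper proves the converse (Theorem \ref{main}): for $0<\eps<1-1/L$ they exist for every pattern of partial synchronization, robustly, and for a dense set of polynomial local maps. The key observation is that the return map of a cluster space can be prescribed very freely, even if every block is required to contract at every time step. We use this freedom to realize a map with a robust absolutely continuous invariant measure, and finally we show that this measure describes a set of orbits of positive volume in the whole lattice. The last two steps adapt methods of Viana \cite{viana}, of Alves, Bonatti and Viana \cite{ABV}, and of stable manifold theory \cite{PS,alexander}.

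\section{Presentation of the problem}

Let $I$ be a compact interval, $f:I\to I$ a continuous map and $\eps\in(0,1]$. The CML is the map $F_\eps$ of $X=I^N$ given by
\begin{equation}\label{CML}
F_\eps(x)_i=(1-\eps)f(x_i)+\frac\eps N\sum_{l=1}^Nf(x_l).
\end{equation}
Any two sites satisfy
\begin{equation}\label{diff}
F_\eps(x)_i-F_\eps(x)_l=(1-\eps)\big(f(x_i)-f(x_l)\big).
\end{equation}

A \emph{pattern} is a partition $\PP=\{J_1,\dots,J_m\}$ of $\{1,\dots,N\}$ into $m$ blocks, with $2\le m<N$. Its \emph{cluster space} $\CP$ consists of the states that are constant on each block. Its \emph{chimera space} $\chi_\PP\subset\CP$ consists of those taking $m$ different values. The chimeras of size $k$ of \cite{CG} correspond to one block of $k$ sites and $N-k$ singletons, so that $m=N-k+1$.

By \eqref{diff}, $\CP$ is forward invariant. We identify it with $I^m$ and call $\tilde F_\eps$ the restriction of $F_\eps$ to it. Put $w_j=\#J_j/N$, $\bar u=\sum_jw_ju_j$ and $Pu=\bar u\one$, where $\one=(1,\dots,1)$. Then $P$ is the orthogonal projection on $\one$ for the inner product $\sum_jw_ju_ju'_j$, and for $\eps<1$,
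\begin{equation}\label{red}
\tilde F_\eps(u)=(1-\eps)B\big(f(u_1),\dots,f(u_m)\big),\qquad B=\Id+\frac{\eps}{1-\eps}P.
\end{equation}

\begin{definition}\label{fat}
A compact set $A\subset\chi_\PP$, near which $F_\eps$ is $C^1$, is a \emph{fat attractor} of pattern $\PP$ if the following hold.

\noindent 1) $A$ has nonempty interior in $\CP$. It is the support of an ergodic invariant probability measure that is absolutely continuous with respect to the Lebesgue measure of $\CP$ and has $m$ positive Lyapunov exponents along $\CP$.

\noindent 2) The points $x\in X$ whose $\omega$-limit set is $A$ and whose orbit equidistributes to this measure form a set of positive $N$-dimensional Lebesgue measure.

\noindent 3) $A$ has a forward invariant neighborhood in $X$ on which sites of different blocks stay uniformly apart, and on which each iteration multiplies the distance between sites of the same block by at most a constant smaller than $1$.
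\end{definition}

By 3), the basin of $\chi_\PP$ contains an open set of $X$, and the TLE of every synchronized block is negative along every orbit of $A$. A fat attractor therefore gives a positive answer to the question of \cite{CG}.

For $L>1$, let $\mathcal L_L$ be the set of $L$-Lipschitz maps $I\to I$, with the uniform distance, and let
\[
\eps_L=1-1/L.
\]
Throughout, smooth means $C^\infty$, and $\log^\pm=\max(0,\pm\log)$.

\section{Cluster spaces at strong coupling}

For $\eps>\eps_L$, it follows at once from \eqref{diff} that all orbits synchronize completely, as is well known. Only the case $\eps=\eps_L$ of the next result needs an argument.

\begin{theorem}\label{none}
If $f\in\mathcal L_L$ and $\eps\ge\eps_L$, then for every pattern the non-wandering set $\Omega$ of $\tilde F_\eps$ has zero $m$-dimensional Lebesgue measure. In particular, there is no fat attractor.
\end{theorem}

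\begin{proof}
By \eqref{diff}, the continuous function $\Delta(u)=\max_ju_j-\min_ju_j$ does not increase along orbits. A point with $\Delta(\tilde F_\eps u)<\Delta(u)$ is therefore wandering. Since $\Omega$ is forward invariant, $\Delta$ is constant along the orbit $\{u^t\}$ of any $u\in\Omega$.

Suppose that $\Delta(u)>0$. Then $(1-\eps)L=1$, and $f$ is affine with slope $\pm L$ on each interval $[\min_ju^t_j,\max_ju^t_j]$. Hence $\bar u^{t+1}=f(\bar u^t)$. Moreover, $\bar u^t$ is at distance at least $\Delta(u)/N$ from the ends of this interval. So, for all small $r>0$, $\bar u$ belongs to the compact forward invariant set
\[
Y_r=\{y: f\text{ is affine with slope }\pm L\text{ on }[f^t(y)-r,f^t(y)+r]\subset I\ \ \forall t\ge0\}.
\]
By Fubini's theorem, it suffices to prove that each $Y_r$ is null. Otherwise it has a density point $y$. As $f^t$ maps $[y-rL^{-t},y+rL^{-t}]$ affinely onto $[f^t(y)-r,f^t(y)+r]$, the relative measure of $Y_r$ in the latter interval tends to $1$. Being compact, $Y_r$ contains an interval. But $f$ maps every interval of $Y_r$ onto an interval of $Y_r$ which is $L$ times longer. This is impossible since $I$ is bounded.
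\end{proof}

\begin{remark}
With $L=\sup|f'|$, condition \eqref{old} reads $\eps>1-L^{-m/(m-1)}$, which is more restrictive than $\eps\ge\eps_L$. For the logistic map $4x(1-x)$ with $N=3$ and $k=2$, it gives $\eps>15/16$, whereas $\eps_L=3/4$.
\end{remark}

\section{Return maps in cluster spaces}\label{ret}

In this section we fix a pattern and $\eps\in(0,1)$. We first ask which Jacobian matrices can be produced along an orbit on which $(1-\eps)|f'|\le\alpha<1$. Let $\Sigma^n$ be the set of products $BD_1\cdots BD_n$ where the $D_i$ are diagonal. Let $\Sigma^n_\alpha$ be the set of such products where the entries of the $D_i$ lie in $[-\alpha,\alpha]$. Related factorizations, without a bound on the factors, are studied in \cite{HP}.

\begin{lemma}\label{lin}
There is $\alpha\in(0,1)$ such that every invertible $m\times m$ matrix belongs to $\Sigma^n_\alpha$ for all large enough $n$.
\end{lemma}

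\begin{proof}
\emph{Step 1: $\Id\in\Sigma^4$.} Let $D(t)=\diag(t,1,\dots,1)$ and $W=BD(t)BD(t')$. The matrices $B$ and $D(t)$ preserve the plane with basis $e_1,\one-e_1$, and they are the identity on its orthogonal complement. In this basis $B$ has positive entries $b_{il}$ and determinant $1/(1-\eps)$. Hence, on the plane,
\[
\det W=\frac{tt'}{(1-\eps)^2},\qquad \operatorname{tr}W=b_{11}^2tt'+b_{12}b_{21}(t+t')+b_{22}^2.
\]
Two real numbers can have any prescribed sum and any prescribed negative product. So we can arrange $\det W=-1$ and $\operatorname{tr}W=0$, and then $W^2=\Id$.

\emph{Step 2: no bound on the entries.} By Step 1, $B^{-1}\in D(t)\Sigma^3$. Thus $\Sigma^4$ contains $D$ and $BDB^{-1}$ for every invertible diagonal $D$. This family is closed under inversion, so its products form a group. The Lie algebra generated by the corresponding one-parameter subgroups contains the diagonal matrices and $B\diag(1,0,\dots,0)B^{-1}$. The latter matrix has no zero entry, because $B$ and $B^{-1}=\Id-\eps P$ have none. Taking brackets with diagonal matrices isolates each off-diagonal entry, so the algebra contains all matrices. The group thus contains all matrices of positive determinant. As it also contains $D(-1)$, it is $GL_m(\RR)$.

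So every invertible matrix lies in some $\Sigma^{4i}$. Applying this to $B^{-1}$ gives an $i$ with $\Id\in\Sigma^{4i}\cap\Sigma^{4i+1}$.

\emph{Step 3: amplification.} Let $S_1=\Id$ and, for $j\ge2$, let $S_j$ change the sign of the $j$-th coordinate. Put $B_j=S_jBS_j$. In the weighted norm, $|B_ju|\ge|u|$, with equality only if $u\perp S_j\one$, in which case $B_ju=u$. The vectors $S_j\one$ span $\RR^m$, so $B_m\cdots B_1$ strictly lengthens every nonzero vector. The self-adjoint matrix
\[
A=B_1\cdots B_mB_m\cdots B_1\in\Sigma_1^{2m}
\]
therefore has smallest eigenvalue $\lambda>1$. Write $A=Q\Lambda Q^{-1}$ with $\Lambda$ diagonal, and choose $\alpha<1$ with $\alpha^{2m}\lambda>1$.

The semigroup $\Sigma_\alpha=\bigcup_n\Sigma^n_\alpha$ is stable under right multiplication by diagonal matrices with entries in $[-1,1]$, such as $\lambda^n\Lambda^{-n}$. By Step 2 it contains a positive multiple of each invertible matrix, in particular $\delta Q$ and $\delta Q^{-1}$ for some $\delta>0$. Hence it contains
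\[
(\alpha^{2m}A)^n\,(\delta Q\lambda^n\Lambda^{-n})\,(\delta Q^{-1})=\delta^2(\alpha^{2m}\lambda)^n\,\Id
\]
for every $n$. It follows that $\Sigma_\alpha$ contains all multiples of $\Id$, and so all invertible matrices.

Finally, a small multiple of $\Id$ lies in $\Sigma_\alpha^{4i}\cap\Sigma_\alpha^{4i+1}$. Multiplying by its inverse, we get $\Id\in\Sigma^n_\alpha$ for two consecutive values of $n$, hence for all large $n$. Any product can be lengthened by these.
\end{proof}

Let $\Sg$ be the set of finite compositions of invertible linear maps of $\RR^m$ and of product maps $g_1\times\dots\times g_m$, where the $g_j:\RR\to\RR$ are smooth. We now show that every element of $\Sg$ is a return map of a CML. It is convenient to allow local maps defined on $\RR$.

\begin{proposition}\label{real}
Suppose that $\eps<\eps_L$, and let $\alpha$ be as in Lemma \ref{lin}. Let $H\in\Sg$ and let $Y\subset\RR^m$ be compact. For every large enough power of two $p$, there are a smooth function $\varphi$ with compact support in $\RR\setminus\{0\}$, pairwise disjoint compact intervals $I_j^t\subset\RR\setminus\{0\}$ $(1\le j\le m$, $0\le t<p)$, a point $c^0\in\RR^m$ and $h>0$ such that:

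\noindent 1) $\sup|\varphi'|<L$, and $(1-\eps)|\varphi'|\le\alpha$ on every $I_j^t$;

\noindent 2) for the local map $\varphi$ and all $\xi\in Y$, the point $\tilde F_\eps^t(c^0+h\xi)$ is interior to $I_1^t\times\dots\times I_m^t$ for $0\le t<p$, and
\[
\tilde F_\eps^p(c^0+h\xi)=c^0+hH(\xi).
\]
\end{proposition}

\begin{proof}
Call a \emph{step} a map $B\circ(g_1\times\dots\times g_m)$ with $g_j$ smooth and $|g_j'|\le\alpha$. By Lemma \ref{lin}, invertible linear maps are compositions of steps. On a compact set the same is true of a product map $g$, since $g=(\delta^{-1}B^{-1})\circ(B\circ\delta g)$ with $\delta$ small. Also, the identity is a composition of any large number of steps. So for every large $p=2^n$ we have $H=H_{p-1}\circ\dots\circ H_0$ on $Y$, with steps $H_t=B\circ(g_1^t\times\dots\times g^t_m)$. Let $(-R,R)^m$ contain $Y$ and its successive images.

We now place the steps along a periodic orbit with constant mean field (such orbits are studied in \cite{CP}). Choose $c\in\ker P$ with distinct nonzero coordinates. For $t\in\mathbb Z/p\mathbb Z$ with binary digits $t_0,\dots,t_{n-1}$, starting from the units, and for a small $\delta>0$, put
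\[
\tau_t=\sum_{i<n}t_i\delta^i,\qquad c^t=(1+\delta\tau_t)\,c.
\]
The $mp$ numbers $c_j^t$ are distinct and nonzero, and $Bc^t=c^t$. If $t$ and $t'$ first differ at the digit $i$, then so do $t+1$ and $t'+1$. Hence
\[
|\tau_{t+1}-\tau_{t'+1}|\le(1-2\delta)^{-1}|\tau_t-\tau_{t'}|.
\]
Since also $c^t\to c$ as $\delta\to0$, the Lipschitz constant of the finite map $c_j^t\mapsto c_j^{t+1}$, $0\mapsto0$ tends to $1$. Fix $\delta$ so that it is smaller than $(1-\eps)L$. On $I_j^t=c_j^t+h[-R,R]$, define
\[
\varphi(c_j^t+hy)=\frac{c_j^{t+1}+hg_j^t(y)}{1-\eps},
\]
and put $\varphi=0$ on $[-h,h]$ and outside a large interval. For small $h$ these pieces are disjoint. The slopes on the pieces, and those of the chords across the gaps between them, are smaller than $L$ in modulus. So $\varphi$ extends smoothly with $\sup|\varphi'|<L$. By \eqref{red}, $\tilde F_\eps(c^t+h\xi)=c^{t+1}+hH_t(\xi)$ for $\xi\in[-R,R]^m$, which gives 2).
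\end{proof}

\begin{remark}
If $H$ is the product of $m$ logistic maps on $Y=[0,1]^m$, we already obtain a cycle of cubes in $\chi_\PP$ with an absolutely continuous invariant measure and negative TLEs. This example need not survive a perturbation of $\varphi$ or of $\eps$. The next section provides one that does.
\end{remark}

Let $\overline\Sg$ be the closure of $\Sg$ for $C^\infty$ convergence on compact sets. It is stable under composition. The next lemma is of a kind used in the approximation theory of narrow neural networks \cite{hwang}.

\begin{lemma}\label{elem}
Let $x,y$ be two of the coordinates of $\RR^m$. For all smooth functions $a,b,g$, the set $\overline\Sg$ contains the maps that change only $y$, by $y\mapsto a(x)y+b(x)$ or by $y\mapsto g(y)$.
\end{lemma}

\begin{proof}
The maps $y\mapsto g(y)$ and $y\mapsto g(x+\delta y)$, $\delta\neq0$, are in $\Sg$. Take $g(t)=t+\delta b(t)$ in the second one and then apply $y\mapsto(y-x)/\delta$. This gives $y\mapsto y+b(x+\delta y)$, which tends to $y\mapsto y+b(x)$ as $\delta\to0$. Consequently $\overline\Sg$ contains $y\mapsto(g(x+\delta y)-g(x))/\delta$ for every $g$. If $g'=a$, this tends to $y\mapsto a(x)y$.
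\end{proof}

\section{A return map with a robust invariant density}

\subsection{The model}
Let $\TT=\RR/2\pi\mathbb Z$, $q=2m-2$ and
\[
M=\TT\times[-1,1]^{m-1},\qquad M_0=\TT\times[-\tfrac34,\tfrac34]^{m-1}.
\]
Given $K\ge1$, choose a smooth function $\zeta$ supported in $[0,3]$ such that $|\zeta|\le1/4$, the zeros of $1+\zeta'$ are simple, and
\begin{equation}\label{zig}
\int\ell(t)^2dt\le1,\qquad\text{where}\quad \ell=\one_{[0,3]}\log^+\frac{K}{|1+\zeta'|}.
\end{equation}
To obtain it, take a zigzag on $[h,3-h]$ with slopes $\pm(K+1)$ and a number of teeth depending only on $K$, and extend it by $0$. Convolve it with a fixed smooth kernel, rescaled to be positive exactly on $(-h,h)$. Then $\ell=0$ outside the $h$-neighborhoods of the corners. Inside each of them $\zeta''\ne0$, and the integral of $\ell^2$ is $O(h)$ by scaling. So any small $h$ works.

Let $b(x)=5-32x^2$ and
\[
t(\theta,s)=s\sin^2\theta+b(\cos\theta),\qquad
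\psi(\theta,s)=\cos^2\theta\,\big[s\sin^2\theta+\zeta(t(\theta,s))\big].
\]
For an integer $d\geq2$ we define
\[
T(\theta,s_1,\dots,s_{m-1})=\big(d\theta,\psi(d\theta,s_1),\dots,\psi(d\theta,s_{m-1})\big).
\]
Since $|\psi|\le1/2$ for $|s|\le1$, $T$ maps $M$ into the interior of $M_0$. It is a skew product in the spirit of \cite{viana}, with rapidly oscillating fiber maps as in \cite{BXY}. Its particular form is dictated by the next lemma. For small $\eta>0$ we embed a neighborhood of $M$ in $\RR^m$ by
\[
e_\eta(\theta,s)=\big(\sqrt{1+2\eta s_1}\cos\theta,\ \sqrt{1+2\eta s_1}\sin\theta,\ \eta s_2,\dots,\eta s_{m-1}\big).
\]

\begin{lemma}\label{app}
Every $C^{q+1}$-neighborhood of $T$ on $M$ contains a map $e_\eta^{-1}\circ H\circ e_\eta$ with $H\in\Sg$.
\end{lemma}

\begin{proof}
Call $x,y$ the first two coordinates, so that $x^2+y^2-1=2\eta s_1$. We list some maps $H\in\overline\Sg$, which may depend on $\eta$, with the limits of $e_\eta^{-1}\circ H\circ e_\eta$ as $\eta\to0$ on the set where all $|s_i|<2$. In each case the conjugated map extends smoothly to $\eta=0$, so the convergence is locally $C^\infty$. Coordinates that are not mentioned are unchanged.

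\emph{(a)} Let $a(y)$ be smooth, positive and equal to $\sqrt{3-y^2}$ for $|y|\le3/2$. Let $g(t)=t(1-t^2)/2$. By Lemma \ref{elem}, the map $x\mapsto a(y)^3g(x/a(y))$ is in $\overline\Sg$. Near the unit circle it equals $x\mapsto x(3-x^2-y^2)/2=x(1-\eta s_1)$. Its limit is $s_1\mapsto s_1\sin^2\theta$. Exchanging $x$ and $y$ gives $s_1\mapsto s_1\cos^2\theta$.

\emph{(b)} Let $\mathsf T_d,\mathsf U_{d-1}$ be the Chebyshev polynomials. The map $(x,y)\mapsto(\mathsf T_d(x),\mathsf U_{d-1}(x)y)$ is in $\overline\Sg$, and
\[
\mathsf T_d(x)^2+\mathsf U_{d-1}(x)^2y^2-1=\mathsf U_{d-1}(x)^2(x^2+y^2-1).
\]
Its limit is $(\theta,s_1)\mapsto(d\theta,\,s_1\sin^2(d\theta)/\sin^2\theta)$.

\emph{(c)} Let $a(x)$ be smooth and positive, with $a(x)^2\ge1-x^2$ everywhere and equality for $|x|\le3/4$. Consider
\[
y\mapsto y+\eta\,\zeta(t)/a(x),\qquad t=a(x)(y-a(x))/\eta+b(x).
\]
In the coordinate $t$, which is affine in $y$, this is $t\mapsto t+\zeta(t)$. So it is in $\overline\Sg$. Since $a(y-a)\le(y^2-a^2)/2\le\eta s_1$, we have $t<0$ when $|x|\ge1/2$. When $|x|<3/4$ and $y<0$, we also have $t<0$ for small $\eta$. In both regions the map is the identity. When $|x|<3/4$ and $y>0$, we have $t=2as_1/(y+a)+b(x)$, and the new value of $s_1$ is $s_1+y\zeta(t)/a+\eta\zeta(t)^2/(2a^2)$. The limit there is
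\[
s_1\mapsto s_1+\zeta(s_1+b(\cos\theta)).
\]
Composing with the mirror image of this map under $y\mapsto-y$, we obtain this limit for all $\theta$.

\emph{(d)} For $i\ge2$, Lemma \ref{elem} directly provides the limits $s_i\mapsto s_i\sin^2\theta$, $s_i\mapsto s_i\cos^2\theta$ and $s_i\mapsto s_i+\zeta(s_i+b(\cos\theta))$.

The first map of (a), followed by (b) and by the first maps of (d), gives $(\theta,s)\mapsto(d\theta,s\sin^2(d\theta))$. Applying $s_i\mapsto s_i+\zeta(s_i+b(\cos\theta))$ and then $s_i\mapsto s_i\cos^2\theta$ for every $i$ gives $T$. It remains to fix a small $\eta$ and to approximate the resulting element of $\overline\Sg$ by an element of $\Sg$.
\end{proof}

\subsection{Expansion on average}
We write $\sigma(\Gamma)=\min_{|v|=1}|\Gamma v|$ for a linear map $\Gamma$, and $\sigma(z)=\sigma(DG(z))$ when a map $G$ is given. Brackets $\langle\cdot\rangle$ denote averages with respect to $\theta$. The next proof uses admissible curves, as in \cite{viana}.

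\begin{lemma}\label{arcs}
There are $K$, $d$, a constant $C_0$, a flat metric on $M$ and a bounded open $C^{q+1}$-neighborhood $\mathcal V$ of $T$ with the following property. Every $G\in\mathcal V$ maps $M$ into $M_0$, and for every $n\ge0$ each circle $\TT\times\{s\}$ can be cut into arcs of angle at most $4\pi2^{-n}$, on each of which
\begin{equation}\label{mom}
\langle\log\sigma\circ G^n\rangle\ge\log16,\qquad\langle(\log^-\sigma\circ G^n)^2\rangle\le C_0.
\end{equation}
\end{lemma}

\begin{proof}
We choose $K$ first, then $d$, then $\mathcal V$. Here $c,C$ denote positive constants that depend only on $m$.

\emph{Step 1: the fiber maps.} We have $\partial_s\psi=\cos^2\theta\sin^2\theta\,(1+\zeta'(t))$, with $t=5+s-(32+s)\cos^2\theta$. If $|s|\le1$ and $t\in[0,3]$, then $1/31\le\cos^2\theta\le2/11$, and so $|\partial_\theta t|\ge10$. Hence the zeros of $\partial_s\psi(\cdot,s)$ have order at most $2$. Also, $t(\cdot,s)$ is at most four-to-one, so \eqref{zig} gives $\int\ell(t(\theta,s))^2d\theta\le1$.

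On $Z=\{\theta:1/10\le\cos^2\theta\le1/8\}$ we have $t\in[0,3]$ for all $|s|\le1$. The function $\sigma_0(\theta,s)=\min\{K,\min_i|\partial_s\psi(\theta,s_i)|\}$ therefore satisfies
\begin{equation}\label{sig0}
\log\sigma_0\ge\one_Z\log K-\Phi,\qquad \Phi=-\log(\cos^2\theta\sin^2\theta)+\sum_i\ell(t(\theta,s_i)),
\end{equation}
where $\Phi\ge0$ and $\int\Phi^2d\theta\le C$ for every $s$.

\emph{Step 2: admissible curves.} Let $Q-1$ bound $|\partial^j_\theta\psi|$ for $1\le j\le q$ and $|s|\le1$. An \emph{admissible curve} is the graph of a $C^q$ map $\gamma$ from an interval of $\RR$ of length between $2\pi$ and $4\pi$ to $[-1,1]^{m-1}$, whose components have derivatives of orders $1$ to $q$ bounded by $Q$. Its image under $T$ is the graph with components $\psi(\theta,\gamma_i(\theta/d))$. Their derivatives of these orders are bounded by $Q-1+O(1/d)$.

So if $d$ is large and $G$ is close to $T$, the image under $G$ of any admissible curve can be cut into admissible curves. Moreover the induced map $g$ of the angle satisfies $g'\ge2$ and $|g''|\le1$. By induction, each circle $\TT\times\{s\}$ is cut into arcs of angle at most $4\pi2^{-n}$, which $G^n$ maps onto admissible curves. On each arc, the logarithm of the derivative of the induced map varies by at most $\frac12\sum_{j\ge1}4\pi2^{-j}=2\pi$.

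\emph{Step 3: averages on admissible curves.} We use the metric $mQ^2\dot\theta^2+|\dot s|^2$, and claim that on every admissible curve
\begin{equation}\label{curve}
\langle\log^+\sigma\rangle\ge c\log K-C,\qquad\langle(\log^-\sigma)^2\rangle\le C.
\end{equation}
Let $\Gamma=DG\cdot\diag(K/d,1,\dots,1)$. For $d\ge K$ we have $\sigma(DG)\ge\sigma(\Gamma)$. If $G=T$, then $\Gamma(\theta,s)=\Gamma_0(d\theta,s)$, where
\[
\Gamma_0=\begin{pmatrix}1&0\\ \partial_\theta\Psi&\Id\end{pmatrix}\begin{pmatrix}K&0\\0&\partial_s\Psi\end{pmatrix},\qquad\Psi(\theta,s)=(\psi(\theta,s_i))_i.
\]
The inverse of the first factor has norm at most $2$, so $\sigma(\Gamma_0)\ge\sigma_0/2$.

Consider a piece of an admissible curve over an interval of length $2\pi/d$, parametrized by $\vartheta=d\cdot\theta$, and let $s$ be a value of $\gamma$ on it. Along the piece, $\Gamma$ is $\delta$-close to $\Gamma_0(\cdot,s)$ in the $C^q$ norm. Here $\delta$ is as small as we like, uniformly over all pieces, if $d$ is large and then $\mathcal V$ is small.

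By Step 1, the zeros of $\det\Gamma_0(\cdot,s)$ have order at most $q$. By compactness, for small $\delta$ the piece splits into a bounded number of intervals, on each of which one derivative of $\det\Gamma$ of order between $0$ and $q$ is bounded away from $0$. The bounds depend only on $K$ and $m$. We use the classical sublevel estimate \cite{CCW}: if $|g^{(j)}|\ge1$ on an interval, with $j\ge1$, then $\{|g|\le\tau\}$ has measure at most $C_j\tau^{1/j}$. Since $\sigma(\Gamma)\ge|\det\Gamma|/\|\Gamma\|^{m-1}$, it gives
\[
|\{\vartheta:\sigma(\Gamma)\le\tau\}|\le C_K\tau^{1/q}\qquad(0<\tau\le1).
\]
The functions $(\log^-\sigma(\Gamma))^2$ are thus uniformly integrable, and the same holds for $\Gamma_0$. As $|\sigma(\Gamma)-\sigma(\Gamma_0)|\le\delta$, the averages of $\log^+\sigma(\Gamma)$ and $(\log^-\sigma(\Gamma))^2$ over the piece differ from those for $\Gamma_0(\cdot,s)$ by at most $1$ when $\delta$ is small. By \eqref{sig0}, the bounds \eqref{curve} hold on every piece. An admissible curve can be covered by pieces with multiplicity at most two, and at least half of it can be filled with disjoint pieces. This proves the claim.

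On the arcs of Step 2 we deduce that
\[
\langle\log^+\sigma\circ G^n\rangle\ge e^{-2\pi}(c\log K-C),\qquad\langle(\log^-\sigma\circ G^n)^2\rangle\le e^{2\pi}C.
\]
Since $c$ and $C$ do not depend on $K$, \eqref{mom} holds if $K$ was chosen large enough.
\end{proof}

\subsection{The invariant measure}
The next proof follows the method of hyperbolic times of \cite{ABV}. We give it in full because we use $\sigma$ in place of the distance to the critical set.

\begin{proposition}\label{acip}
Every $G\in\mathcal V$ has an ergodic absolutely continuous invariant probability measure $\mu$ whose support has nonempty interior, and such that
\begin{equation}\label{mu}
\int\log\sigma\,d\mu\ge\log16,\qquad\int(\log^-\sigma)^2d\mu\le C_0.
\end{equation}
In particular, all the Lyapunov exponents of $\mu$ are at least $\log 16$.
\end{proposition}

\begin{proof}
\emph{Step 1: integral bounds.} Let $\nu$ be the normalized volume on $M_0$. By Fubini's theorem, \eqref{mom} holds for integrals with respect to $\nu$. In particular $\sigma>0$ almost everywhere, so $G$ sends absolutely continuous measures to absolutely continuous measures.

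Let $\Phi$ be a bounded measurable function such that $\langle\Phi\circ G^n\rangle\le a$ on all the arcs of generation $n$, for all $n$. Since the arcs shrink, $\limsup_n\int\Phi\circ G^n\,g\,d\nu\le a$ for every continuous probability density $g$, and by approximation for every probability density. Apply this to $\min(-\log\sigma,R)$ and to $\min((\log^-\sigma)^2,R)$, and let $R\to\infty$. We find that every absolutely continuous invariant probability measure satisfies \eqref{mu}.

\emph{Step 2: hyperbolic times.} Write $z_j=G^j(z)$. For $\delta\in(0,1)$, let $Y_n$ be the set of $z\in M_0$ such that
\[
\prod_{i=j}^{n-1}\sigma(z_i)\ge8^{n-j}\quad\text{and}\quad\sigma(z_j)\ge\delta2^{-(n-j)}\qquad\forall\,0\le j<n.
\]
Let $\varrho$ be $\nu$ or an absolutely continuous invariant probability measure. The first condition says that $S_n=\sum_{i<n}\log(\sigma(z_i)/8)$ is at least $\max_{j<n}S_j$. The running maximum of $S_n$ grows only at such times, and by at most $a=\sup\log\sigma$. So the number of such $n\le n_0$ is at least $S_{n_0}/a$, whose $\varrho$-integral is at least $n_0(\log2)/a$. By Chebyshev's inequality, the second condition fails on a set of $\varrho$-measure at most $C_0\sum_{l\ge1}(\log(2^l/\delta))^{-2}$. Fixing $\delta$ small, we obtain
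\begin{equation}\label{freq}
\frac1{n_0}\sum_{n=1}^{n_0}\varrho(Y_n)\ge\frac{\log2}{2a}\qquad\forall n_0\ge1.
\end{equation}

\emph{Step 3: inverse branches.} Fix $r\in(0,1/4)$ with $r\operatorname{Lip}(DG)\le\delta$. For $z\in Y_n$, put $r_n=r$ and $r_j=2r_{j+1}/\sigma(z_j)$, so that $r_j\le r4^{-(n-j)}$. On the ball $\mathbb B(z_j,r_j)$, $j<n$, we have
\[
\|DG-DG(z_j)\|\le\delta4^{-(n-j)}\le2^{-(n-j)}\sigma(z_j).
\]
So $G$ is a diffeomorphism from this ball onto a set containing $\mathbb B(z_{j+1},r_{j+1})$. The ratio of its Jacobian to that at $z_j$ lies between $(1-2^{-(n-j)})^m$ and $(1+2^{-(n-j)})^m$. Hence $G^n$ maps a neighborhood $V(z)\subset\mathbb B(z,4^{-n})$ of $z$ diffeomorphically onto $\mathbb B(z_n,r)$, with a Jacobian that varies by a factor at most $C_1=C_1(m)$. Two inverse branches on the same ball agree on an open and closed subset. So the sets $V(z)$, $z\in Y_n\cap G^{-n}(y)$, are disjoint for each $y$.

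Let $Y\subset Y_n$ and $W\subset M$ be Borel sets, and let $Y^{(n)}$ be the $4^{-n}$-neighborhood of $Y$. The density of $G^n_*(\vol|_Y)$ is $g(y)=\sum_{z\in Y\cap G^{-n}(y)}|\det DG^n(z)|^{-1}$. Summing over the sets $V(z)$ gives
\begin{equation}\label{dens}
g(y)\,\vol\big(\mathbb B(y,r)\cap W\big)\le C_1\vol\big(Y^{(n)}\cap G^{-n}W\big).
\end{equation}
With $W=M$, we see that $g$ is bounded independently of $n$. We also deduce:

\smallskip
$(*)$ \emph{If $A$ is a Borel set with $G(A)\subset A$ and $\limsup_n\vol(A\cap Y_n)>0$, then $A$ contains a ball of radius $r$ up to a null set.}
\smallskip

Indeed, take a compact $A_0\subset A$ with $\limsup_n\vol(A_0\cap Y_n)>0$, and apply \eqref{dens} to $Y=A_0\cap Y_n$ and $W=M\setminus A$. The right-hand side is at most $C_1\vol(A_0^{(n)}\setminus A_0)$, which tends to $0$. Along a subsequence, $g(y_n)$ is bounded below at some points $y_n\in M_0$. Any accumulation point of these is the center of a suitable ball.

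\emph{Step 4: conclusion.} Along a subsequence, the Ces\`aro averages of $G^n_*\nu$ converge to an invariant measure. We may assume that the averages of the densities of $G^n_*(\nu|_{Y_n})$ also converge, weakly-$*$ in $L^\infty$, to the density of a measure $\lambda$. By \eqref{freq}, $\lambda\neq0$. The absolutely continuous part $\mu'$ of the invariant measure dominates $\lambda$. It also dominates $G_*\mu'$, which is absolutely continuous and has the same mass. So $\mu'$ is invariant.

Every invariant set of positive $\lambda$-measure satisfies the hypothesis of $(*)$, so the number of disjoint such sets is bounded. Hence one of them, $A$, cannot be split into two. Among the invariant subsets of $A$ of full $\lambda$-measure in $A$, a countable intersection gives one of least $\mu'$-measure. The normalized restriction $\mu$ of $\mu'$ to this subset is ergodic.

By \eqref{freq} for $\varrho=\mu$ and by absolute continuity, $(*)$ applies to the closed set $\supp\mu$, which therefore contains a ball. The bound on the exponents follows from \eqref{mu} and $\sigma(DG^n(z))\ge\prod_{i<n}\sigma(z_i)$.
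\end{proof}

\section{On the existence of fat attractors}

We now pass from the cluster space to the whole lattice. The principle that negative transverse exponents give a basin of positive measure goes back to \cite{PS,alexander}. Since our maps have critical points, we prove the version that we need, by Perron's method. Fix $\Lambda\ge2$ such that $\log\Lambda>\sqrt{C_0}$ and $\|DG\|\le\Lambda$ for all $G\in\mathcal V$, and put $\rho=\Lambda^{-5}$.

\begin{lemma}\label{basin}
Let $G$ and $\mu$ be as in Proposition \ref{acip}, and let $V$ be a ball centered at $0$ in a finite-dimensional normed space. Let $R=(R_1,R_2)$ be a $C^3$ map of $M\times V$ to itself with
\[
R_1(z,0)=G(z),\qquad|R_2(z,v)|\le\rho^3|v|.
\]
Then there is a set of positive Lebesgue measure in $M\times V$, each point of which has an orbit asymptotic to that of some $(z,0)$, where $z\in\supp\mu$ is generic for $\mu$.
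\end{lemma}

\begin{proof}
We lift the angle to $\RR$. Below, $C$ denotes constants independent of $n$, $j$ and $\delta$. Since $\int\log^-\sigma\,d\mu<\log\Lambda$, Birkhoff's theorem gives a compact set $E\subset\supp\mu$ of generic points, of positive $\mu$-measure and hence of positive volume, on which $\prod_{i\le j}\max(1,1/\sigma(z_i))\le C\Lambda^j$ for all $j$.

For $n\le j$ let $Q_{n,j}(z)=(DG(z_j)\cdots DG(z_n))^{-1}$. The product being inverted is $C\Lambda^{2j}$-Lipschitz in $z$. So, for $z,z'\in E$,
\begin{equation}\label{Q}
\|Q_{n,j}(z)\|\le C\Lambda^j,\qquad\|Q_{n,j}(z)-Q_{n,j}(z')\|\le C\Lambda^{4j}|z-z'|.
\end{equation}
Put $\mathcal N(z,\xi,v)=R_1(z+\xi,v)-G(z)-DG(z)\xi$. For small $\xi$ and $v$, Taylor's formula gives
\begin{equation}\label{tay}
\begin{gathered}
|\mathcal N|+\|\partial_z\mathcal N\|\le C(|\xi|^2+|v|),\quad\|\partial_\xi\mathcal N\|\le C(|\xi|+|v|),\quad\|\partial_v\mathcal N\|\le C,\\
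\|\partial_zR_2\|\le C|v|,\qquad\|\partial_vR_2\|\le\rho^3+C|v|.
\end{gathered}
\end{equation}
For small $\delta>0$, consider the sequences $(\xi_n,v_n)_{n\ge0}$ with $|\xi_n|\le\delta\rho^n$ and $|v_n|\le\delta^3\rho^{3n}$. They form a complete metric space for the norm
\[
\sup_n\max\Big(\frac{|\xi_n|}{\delta\rho^n},\frac{|v_n|}{\delta^2\rho^{2n}}\Big).
\]
Given $z\in E$ and $|v|\le\delta^3$, define an operator on this space by
\[
\xi_n'=-\sum_{j\ge n}Q_{n,j}(z)\,\mathcal N(z_j,\xi_j,v_j),\qquad v_0'=v,\qquad v'_{n+1}=R_2(z_n+\xi_n,v_n).
\]
From \eqref{Q}, \eqref{tay} and $\sum_{j\ge n}\Lambda^{4j}\rho^{2j}\le2\rho^n$, we get three estimates.

First, $|\xi'_n|\le C\delta^2\rho^n$ and $|v'_{n+1}|\le\rho^3|v_n|$, so the space is preserved. Second, changing the sequence by $\Delta$ in norm changes $\xi_n'$ by at most $C\delta^2\rho^n\Delta$ and $v'_{n+1}$ by at most $(\rho^3+C\delta)\delta^2\rho^{2n}\Delta$. So the operator contracts by a factor $1/2$ if $\delta$ is small. Third, as $|z_j-z'_j|\le\Lambda^j|z-z'|$, replacing $z$ by $z'\in E$ changes $\xi_n'$ by at most $C\delta^2\rho^n|z-z'|$ and $v'_{n+1}$ by at most $C\delta^3\rho^{3n}\Lambda^n|z-z'|$. So the operator is $C\delta$-Lipschitz in $z$.

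The fixed point depends continuously on $(z,v)$, and its component $\xi_0(z,v)$ is $1/2$-Lipschitz in $z$ for small $\delta$. It satisfies $\xi_{n+1}=DG(z_n)\xi_n+\mathcal N(z_n,\xi_n,v_n)$. Thus $(z_n+\xi_n,v_n)$ is an orbit of $R$ asymptotic to $(z_n,0)$. For each $v$, the map $z\mapsto z+\xi_0(z,v)$ is bi-Lipschitz on $E$, so its image has positive volume. We conclude by Fubini's theorem.
\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{main}
Let $L>1$.

\noindent 1) Let $\mathcal E\subset(0,\eps_L)$ be compact and let $N_0\ge3$. There is an open set $\mathcal U\subset C^{2N_0}(I,I)$ such that, for all $f\in\mathcal U$, $\eps\in\mathcal E$ and $N\le N_0$, the CML \eqref{CML} has a fat attractor of every pattern. The polynomials of $\mathcal U\cap\mathcal L_L$ are dense in $\mathcal L_L$.

\noindent 2) There is a dense set of maps $f\in\mathcal L_L$, each smooth except at one point, such that for every $N\geq3$, every pattern and every $\eps\in(0,1]$, the CML has a fat attractor of that pattern if and only if $\eps<\eps_L$.
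\end{theorem}

\begin{proof}
\emph{Step 1: one pattern and one coupling.} Fix $\PP$ and $\eps_0\in(0,\eps_L)$. Take $\alpha$ from Lemma \ref{lin} and $\beta\in(\alpha,1)$. By Lemma \ref{app}, there are $\eta$ and $H\in\Sg$ with $e_\eta^{-1}\circ H\circ e_\eta\in\mathcal V$. Apply Proposition \ref{real} to $H$ and $Y=e_\eta(M)$, with $p$ so large that $\beta^p\le\rho^3$. We claim that there is a fat attractor of pattern $\PP$ whenever $\eps$ is close to $\eps_0$ and $f$ is $C^{2m-1}$-close to $\varphi$ on the intervals $I_j^t$.

Write $x\in\RR^N$ as $u+v$, where $u$ is constant on each block and $v$ has zero sum on each block. Let $|v|$ be the largest difference between two coordinates of $v$ in the same block; this is a norm. We use the coordinates $(z,v)\in M\times V$, where $u=c^0+he_\eta(z)$ and $V$ is a small ball. Let $X_t$ be the box of states with $x_i\in I^t_j$ for all $j$ and all $i\in J_j$.

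If $V$ is small and $(\eps,f)$ is close to $(\eps_0,\varphi)$, then by continuity:
\begin{itemize}
\item $(1-\eps)|f'|\le\beta$ on every $I_j^t$;
\item $F_\eps^t$ maps $M\times V$ into the interior of $X_t$ for $0\le t<p$;
\item $F_\eps^p$ is given on $M\times V$ by a map $R=(R_1,R_2)$, where $R_1$ takes values in the interior of $M$ and $G=R_1(\cdot,0)$ belongs to $\mathcal V$.
\end{itemize}
The map $R$ is $C^3$ because $2m-1\ge3$. By \eqref{diff}, each iteration multiplies the distances within blocks by at most $\beta$. So $|R_2(z,v)|\le\rho^3|v|$, and $R$ maps $M\times V$ into its interior.

Take $\mu$ from Proposition \ref{acip}, viewed as a measure on $\CP$. Let $A$ be the support of the ergodic invariant measure $\frac1p\sum_{t<p}(F_\eps^t)_*\mu$. This measure is absolutely continuous: $DG$ is invertible $\mu$-almost everywhere, and hence so is $D\tilde F_\eps^t$ for $t<p$. Its exponents along $\CP$ are at least $(\log16)/p$, and $A$ contains a ball of $\CP$. This is property 1) of Definition \ref{fat}. Property 2) follows from Lemma \ref{basin}.

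The points whose whole orbit stays in $\bigcup_tX_t$ form a forward invariant set. It is a neighborhood of $A$, because each point of $A$ reaches the interior of $M\times V$ through the interiors of the boxes. As the intervals $I^t_j$ are disjoint, $A\subset\chi_\PP$ and property 3) holds. The claim is proved.

\emph{Step 2: insertion in a given map.} Any map of $\mathcal L_L$ can be uniformly approximated by a smooth map $f_1$, with $\sup|f_1'|<L$ and values in the interior of $I$, which is identically equal to $a$ near some point $a$. To see this, contract the map slightly towards the midpoint of $I$ and let $a$ be a fixed point of the result. Precompose with a $1$-Lipschitz map close to the identity that collapses a neighborhood of $a$ onto $a$, and mollify.

For 1), Step 1 and the compactness of $\mathcal E$ give finitely many functions $\varphi_i$ that account for all $\eps\in\mathcal E$ and all patterns with $N\le N_0$. For 2), countably many $\varphi_i$ account for all $\eps\in(0,\eps_L)$ and all patterns. Let $Z_i\subset\RR\setminus\{0\}$ be a compact set containing the support of $\varphi_i$ and its intervals $I_j^t$. Choose positive numbers $h_i$, decreasing so fast that the sets $a+h_iZ_i$ are disjoint, accumulate at most at $a$, and lie in a small neighborhood of $a$ on which $f_1=a$. Put
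\[
f(x)=f_1(x)+\sum_ih_i\,\varphi_i\Big(\frac{x-a}{h_i}\Big).
\]
Then $f\in\mathcal L_L$, it is as close to $f_1$ as we like, and it is smooth except possibly at $a$. The change of variable $x\mapsto a+h_ix$, applied at every site, commutes with the coupling and conjugates $\varphi_i$ on $Z_i$ to $f$. So the CML of $f$ has all the fat attractors provided by Step 1. Together with Theorem \ref{none}, this proves 2).

In case 1) the sum is finite. So $f$ is smooth, $\sup|f'|<L$, and $f(I)$ is interior to $I$. By Step 1, the conclusion holds on a $C^{2N_0}$-neighborhood of $f$. By the Weierstrass theorem, this neighborhood contains polynomials of $\mathcal L_L$ arbitrarily close to $f$. We take for $\mathcal U$ the union of all these neighborhoods.
\end{proof}

\begin{remark}
\noindent 1) The threshold $\eps_L$ depends neither on $N$ nor on the pattern, unlike the one given by \eqref{old}.

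\noindent 2) The logistic map $4x(1-x)$ has slope $-2$ at its fixed point $3/4$, so it can be flattened there by a local modification with slopes below $4$ in modulus. Hence, for $L=4$ and any compact $\mathcal E\subset(0,3/4)$, we can take $\mathcal U$ to contain smooth maps with $\sup|f'|=4$ that equal the logistic map outside an arbitrarily small interval.

\noindent 3) Patterns without singletons are included. Every site then belongs to a block with negative TLE, while all the exponents along the cluster space are positive.
\end{remark}

\section{Conclusion and comments}

Global coupling does not force attracting chimeras onto sets of zero measure. Among $L$-Lipschitz local maps, chimeras with an absolutely continuous invariant measure and a basin of positive volume can occur exactly for the positive couplings below $1-1/L$, and they can be robust.

Our local maps oscillate on a small scale, their density holds for the uniform distance only, and we give no bound on the degree of the polynomials or on the size of the basins. In particular, we do not decide whether the logistic map itself has a fat attractor for some $\eps<3/4$. By the remark above, a proof that it has none would have to use properties of that map beyond its Lipschitz constant and its approximate shape.

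\end{document}
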